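\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={144mm,220mm},centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\cdeg}{\operatorname{cdeg}}

\begin{document}
\title[Typically bounding torsion in isogeny classes]{Typically Bounding Torsion in Isogeny Classes of Bounded Degree}
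\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that torsion is typically bounded on the elliptic curves whose geometric isogeny class has at most $d_0$ Galois conjugates. This removes the hypothesis from a theorem of Clark, Milosevic and Pollack and answers a question of Genao about $\Q$-curves. We prove the same for abelian varieties of any fixed dimension with potentially good reduction at some place above each of two fixed primes, which includes the CM case. For these families, the degrees in which the torsion subgroup can have order at least $B$ have upper and lower density $(\log B)^{-\beta+o(1)}$, where $\beta=0.086\ldots$. We also determine exactly which restrictions on the degree of the $j$-invariant make torsion typically bounded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and terminology}
Number fields are subfields of a fixed $\OQ$, and $\fg_F=\operatorname{Gal}(\OQ/F)$. We write $\overline\delta$ and $\underline\delta$ for upper and lower density. If $\mathcal F$ is a family of abelian varieties over number fields, $\mathcal S(\mathcal F,B)$ is the set of degrees $[F:\Q]$ for which some $A_{/F}\in\mathcal F$ has $\#A(F)[\tors]\ge B$. Following \cite{CMP}, torsion is \emph{typically bounded} on $\mathcal F$ if $\overline\delta(\mathcal S(\mathcal F,B))\to0$ as $B\to\infty$.

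The \textbf{class degree} $\cdeg A$ is the number of $\OQ$-isogeny classes among the conjugates $\sigma A$, $\sigma\in\fg_\Q$. It divides the degree of any field of definition of $A$, and for an elliptic curve $E$ it divides $[\Q(j(E)):\Q]$. The elliptic curves of class degree $1$ are the $\Q$-curves; they include all CM elliptic curves. A CM abelian variety of dimension $g$ has class degree at most $2^g$, the number of CM types on its CM algebra. Finally, put
\[ w(n)=\prod_{p-1\mid n}p^{1+\ord_p n},\qquad \beta=1-\frac{1+\log\log2}{\log2}=0.086\ldots, \]
the product being over primes. If $m\mid n$ then $w(m)\mid w(n)$.

\subsection{Typical boundedness: earlier results}
Bourdon, Clark and Pollack \cite{BCP} proved that torsion is typically bounded on the family $\mathcal A_{\rm CM}(1)$ of CM elliptic curves. McNew, Pollack and Pomerance found the rate.

\begin{thm}[\cite{MPP}]\label{MPPTHM}\mbox{ }
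\begin{itemize}
\item[a)] The integers divisible by $p-1$ for some prime $p>y$ have upper density $O((\log y)^{-\beta})$.
\item[b)] The upper and lower densities of $\mathcal S(\mathcal A_{\rm CM}(1),B)$ are $(\log B)^{-\beta+o(1)}$.
\end{itemize}
\end{thm}

Clark, Milosevic and Pollack \cite{CMP} proved typical boundedness for CM abelian varieties of fixed dimension, and recorded Najman's observation that it fails for the family of all elliptic curves. They proved it for elliptic curves with $j\in F_0$ under hypotheses on the number field $F_0$, including GRH when $[F_0:\Q]\ge3$. They also proved it for elliptic curves with $[\Q(j):\Q]=d_0$ under a hypothesis $\operatorname{SI}(d_0)$, which bounds the prime degrees of isogenies of non-CM curves over fields of degree $d_0$.

Genao removed the hypotheses on $F_0$ \cite{Gen22} and then allowed curves geometrically isogenous to one with $j\in F_0$ \cite{Gen23}. His version for $j$ of degree $d_0$ is again conditional, and he asked whether torsion is typically bounded on $\Q$-curves \cite[\S1]{Gen23}.

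The closest other work is that of Banwait and Derickx \cite{BD}. Their bound for isogenies of trivial signature can take the place of $\operatorname{SI}(d_0)$ in \cite{CMP}, although we have not seen this recorded. It requires a bound on the degree of $j$, so it does not cover $\Q$-curves, and it concerns only dimension one.

\subsection{Typical boundedness: main results}

\begin{thm}\label{ECTHM}
For every $d_0$, torsion is typically bounded on the family $\mathcal Q(d_0)$ of elliptic curves of class degree at most $d_0$.
\end{thm}

This contains all the positive results on typical boundedness for elliptic curves quoted above, with no hypothesis. The case $d_0=1$ answers Genao's question.

\begin{thm}\label{AVTHM}
Let $g,d_0\in\Z^+$ and let $q_1\ne q_2$ be primes. Let $\mathcal A(g,d_0,q_1,q_2)$ be the family of $g$-dimensional abelian varieties of class degree at most $d_0$ that have potentially good reduction at some place above $q_1$ and at some place above $q_2$. Torsion is typically bounded on this family.
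\end{thm}

Every abelian variety over a number field lies in one of these families, and $\mathcal A(g,2^g,2,3)$ contains all those of dimension $g$ with CM. The rate of decay is the same as in the CM case.

\begin{thm}\label{RATETHM}
Let $\mathcal F$ be $\mathcal Q(d_0)$ or $\mathcal A(g,d_0,q_1,q_2)$. As $B\to\infty$,
\[ (\log B)^{-\beta+o(1)}\le\underline\delta(\mathcal S(\mathcal F,B))\le\overline\delta(\mathcal S(\mathcal F,B))\ll_{\mathcal F}(\log B)^{-\beta}. \]
\end{thm}

For elliptic curves we can say exactly how far the bound on the degree may be relaxed.

\begin{thm}\label{SETTHM}
Let $\mathcal D\subset\Z^+$, and let $\mathcal M_y$ be the set of positive integers having a divisor in $\mathcal D\cap(y,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] Torsion is typically bounded on the elliptic curves with $[\Q(j(E)):\Q]\in\mathcal D$.
\item[(ii)] Torsion is typically bounded on the elliptic curves with $\cdeg E\in\mathcal D$.
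\item[(iii)] $\overline\delta(\mathcal M_y)\to0$ as $y\to\infty$.
\end{itemize}
\end{thm}

For instance, these hold when $\mathcal D$ is the set of squares and fail when it is the set of primes. All four theorems rest on the following divisibility.

\begin{thm}\label{DIVTHM}
Let $g,d_0\in\Z^+$ and let $q$ be prime. There is $c=c(g,d_0,q)\in\Z^+$ with the following property. Let $A_{/F}$ have dimension $g$ and class degree at most $d_0$. Suppose that $A$ has potentially good reduction at some place above $q$, or that $g=1$ and $q$ is odd. Then the prime-to-$q$ part of $\#A(F)[\tors]$ divides $w(c[F:\Q])^c$.
\end{thm}

\begin{remark}
For $g\ge2$ we do not remove the reduction hypothesis from Theorem \ref{AVTHM}. Doing so for all $d_0$ would prove the uniform boundedness conjecture in dimension $g$: if torsion were unbounded over fields of degree $d_0$, every $\mathcal S(\mathcal F,B)$ would contain all multiples of $d_0$. We also do not make $c$ explicit.
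\end{remark}

\subsection{The plan of the paper}
In \S2 we deduce Theorem \ref{SETTHM} from Theorem \ref{ECTHM}. In \S3 we deduce Theorems \ref{ECTHM}, \ref{AVTHM} and \ref{RATETHM} from Theorem \ref{DIVTHM}. In \S4 we describe the projective action of a Galois group of bounded index on the Tate modules of $A$. In \S5 we collect lemmas on representations.

In \S6 we prove Theorem \ref{DIVTHM}. A torsion point yields a subquotient of a Galois-stable lattice. We transfer a normalized determinant of this subquotient to $\fg_\Q$, where a bounded power of it becomes a power $\chi^s$ of the cyclotomic character. If $s\ne0$ we get a divisibility for $[F:\Q]$. If $s=0$, Frobenius at $q$ bounds the order of the point.

Several ideas are borrowed. Determinants of subquotients are studied through inertia and Frobenius by Raynaud \cite{Ray85} and Larson--Vaintrob \cite{LV}. Evaluating at a rational prime to avoid the class group is as in \cite{BD}. The extension in \S4 comes from Ribet \cite{Rib}, and the use of trees from Elkies \cite{Elk}. For elliptic curves we adapt the method of Mazur, Kamienny, Merel \cite{Mer} and Parent \cite{Par}. Formal immersions were applied to quadratic $\Q$-curves by Ellenberg \cite{Ell} and Le Fourn \cite{LF}.

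\section{The degrees of isogeny classes}

We first refine Najman's observation.

\begin{prop}\label{HITPROP}
Fix $N\ge4$. For every sufficiently large $n$ there is an elliptic curve $E_{/F}$ with an $F$-rational point of order $N$ and $[F:\Q]=\cdeg E=n$. In particular $j(E)$ has degree $n$.
\end{prop}

\begin{proof}
Let $P$ be a rational cusp of $X_1(N)$. For large $n$, Riemann--Roch provides an effective $\Q$-rational divisor $Z$ of degree $n-1$ containing no cusp, and a function $f$ over $\Q$ with zero divisor $P+Z$. Fix an embedding $\OQ\subset\OQ_\ell$, with $\ell$ chosen so that $j$ is integral at the points of $Z$.

If $t\in\Q^\times$ is $\ell$-adically small, the fiber $f^{-1}(t)$ consists of one point near $P$, where $j$ is finite and nonintegral, and $n-1$ points near $Z$, where $j$ is integral. Hilbert sets are $\ell$-adically dense, so we may choose $t$ such that $\fg_\Q$ acts transitively on these $n$ points. Let $E$ be the curve attached to the point near $P$. Integrality of $j$ is an isogeny invariant, so $E$ is not isogenous to the curve attached to any other point of the fiber. Hence $\cdeg E=n$.
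\end{proof}

\subsection{The proof of Theorem \ref{SETTHM}}
Let $\mathcal F$ be the family in (i) or in (ii). Since $\cdeg E\mid[\Q(j(E)):\Q]\mid[F:\Q]$, we have
$\mathcal S(\mathcal F,B)\subset\mathcal M_y\cup\mathcal S(\mathcal Q(y),B)$ for all $y\in\Z^+$. So (iii) and Theorem \ref{ECTHM} give typical boundedness. Conversely, Proposition \ref{HITPROP} and base extension show that for each $B$ we have $\mathcal M_y\subset\mathcal S(\mathcal F,B)$ for all large $y$. \qed

\section{A quantitative criterion for typical boundedness}

The next estimate replaces the criterion \cite[Thm.~3.2]{CMP}. Its proof uses the standard methods of \cite{MPP,Ford}.

\begin{prop}\label{WPROP}
The set of $n$ with $w(n)>y$ has upper density $O((\log y)^{-\beta})$.
\end{prop}

\begin{proof}
Put $Y=\log y$, $u=1/\log2$ and $t=u/2$, so that $\beta=u\log u-u+1$. Let $\Omega(n,y)$ count the prime factors $p\le y$ of $n$ with multiplicity. For fixed $0<z<2$, the function $z^{\Omega(n,y)}$ has mean value
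\[ \prod_{p\le y}(1-1/p)(1-z/p)^{-1}\ll Y^{z-1}. \]
Timofeev \cite{Tim} (see \cite[Lemma 3.4]{Ford}) showed that for $k\le\frac32\log\log x$ there are $O(x(\log\log x)^k/(k!\log^2x))$ primes $p\le x$ with $\Omega(p-1)=k$. Larger $k$ can be treated trivially, as $\frac32\log t<t-1$. We get $\sum_{p\le x}t^{\Omega(p-1)}\ll x(\log x)^{t-2}$, and so
\[ \sum_{p\le y}\frac{t^{\Omega(p-1)}\log p}{p-1}\ll Y^t. \]
If $w(n)>y$, then $n$ falls under one of four cases.

(1) $p-1\mid n$ for a prime $p>y$. Theorem \ref{MPPTHM}a) applies.

(2) $\Omega(n,y)>u\log Y$. Taking $z=u$ gives upper density $\ll Y^{u-1-u\log u}=Y^{-\beta}$.

(3) $\sum_{p\le y,\ p-1\mid n}\ord_p(n)\log p>Y/2$. The sum has mean value at most $\sum_p(\log p)/(p-1)^2$, so the upper density is $O(1/Y)$.

(4) $\Omega(n,y)\le u\log Y$ and $\sum_{p\le y,\ p-1\mid n}\log p>Y/2$. Weighting $n$ by $t^{\Omega(n,y)-u\log Y}\ge1$, we find that the upper density is
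\[ \ll Y^{-1-u\log t}\,Y^{t-1}\sum_{p\le y}\frac{t^{\Omega(p-1)}\log p}{p-1}\ll Y^{2t-2-u\log t}=Y^{-\beta}. \qedhere \]
\end{proof}

\subsection{The proofs of Theorems \ref{ECTHM}, \ref{AVTHM} and \ref{RATETHM}}
Apply Theorem \ref{DIVTHM} with $q=3,5$ for $\mathcal Q(d_0)$, and with $q=q_1,q_2$ for $\mathcal A(g,d_0,q_1,q_2)$. We obtain $c$ such that $\#A(F)[\tors]$ divides $w(c[F:\Q])^c$ throughout the family. Thus $d\in\mathcal S(\mathcal F,B)$ implies $w(cd)\ge B^{1/c}$. Proposition \ref{WPROP} gives the upper bound in Theorem \ref{RATETHM}, and with it Theorems \ref{ECTHM} and \ref{AVTHM}. The family contains $E^g$ for every CM elliptic curve $E$, so the lower bound follows from Theorem \ref{MPPTHM}b). \qed

\section{The Galois action on an isogeny class}

From now on $A_{/F}$ is as in Theorem \ref{DIVTHM}. \emph{Bounded} means bounded in terms of $g,d_0,q$ alone. The letter $C$ denotes a bounded positive integer, which may change from line to line. We write $\chi$ for the $p$-adic cyclotomic character.

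For a finite extension $M'/M$, let $\Cor_{M'/M}$ denote composition of a character of $\fg_{M'}$ with the transfer. This operation is transitive, and it sends the restriction of a character $\psi$ of $\fg_M$ to $\psi^{[M':M]}$. In terms of id\`ele class characters, it is restriction to the id\`eles of $M$.

\subsection{A central extension}
We may replace $F$ by an extension of bounded degree, and so assume that all endomorphisms of $A$ are defined over $F$ (see the proof of \cite[Cor.~4.2]{CMP}). Then $A$ has a filtration over $F$ with geometrically simple quotients $A_i$, and $\#A(F)[\tors]$ divides $\prod\#A_i(F)[\tors]$. Each $A_i$ inherits the reduction hypothesis and has all its endomorphisms defined over $F$. Also $\cdeg A_i\le gd_0$. So we may assume that $A$ is geometrically simple. Let $L$ be the center of $\End^0A$ and put $n=2g/[L:\Q]$.

Let $\Gamma$ be the set of pairs $(\sigma,\phi)$, where $\sigma\in\fg_\Q$ and $\phi\colon\sigma A\to A$ is a quasi-isogeny over $\OQ$ with $\phi\circ\sigma(a)=a\circ\phi$ for all $a\in\End^0A$. This is a group under $(\sigma,\phi)(\sigma',\phi')=(\sigma\sigma',\phi\circ\sigma\phi')$, and it contains $\fg_F$ via $\sigma\mapsto(\sigma,1)$.

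The stabilizer in $\fg_\Q$ of the isogeny class of $A$ acts on $L$ by $a\mapsto\phi\circ\sigma(a)\circ\phi^{-1}$, for any isogeny $\phi\colon\sigma A\to A$. By Skolem--Noether, the kernel of this action is the image of $\Gamma$. So there is a field $K\subset F$ \emph{of bounded degree} and a central extension
\[ 1\to L^\times\to\Gamma\to\fg_K\to1. \]
The group $\Gamma$ acts $L$-linearly on $V_pA$ by $x\mapsto\phi(\sigma x)$. This module is free of rank $n$ over $L\otimes\Q_p$. We write $V_\pp$ for its component at a prime $\pp\mid p$ of $L$, and $V_\tau$ for its extension of scalars along $\tau\colon L\to\OQ_p$.

\subsection{Frobenius and inertia}

\begin{lemma}\label{EIGLEMMA}
Let $v$ be a place of $\OQ$ above a prime $\ell\ne p$. Let $\gamma\in\Gamma$ lie over an element $\sigma$ of the decomposition group of $v$ that induces $x\mapsto x^{\ell^k}$ on the residue field, with $k\ge0$.
\begin{itemize}
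\item[a)] The characteristic polynomial of $\gamma$ on $V_pA$ has rational coefficients, and the trace of $\gamma$ over $L\otimes\Q_p$ lies in $L$.
\item[b)] Suppose $k\ge1$. Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $\gamma$ on $V_\tau$, and put
\[ \xi_i=\alpha_i^{2n}(\alpha_1\cdots\alpha_n)^{-2}\ell^{kn}. \]
Then $\ell^{kn}\xi_i$ is an algebraic integer of bounded degree. All complex conjugates of $\xi_i$ have absolute value $\ell^{knu_i}$, for some $u_i\in\{0,1,2\}$. If $A$ has potentially good reduction at $v$, then every $u_i$ is $1$.
\item[c)] Suppose $k\ge1$ and $A$ is an elliptic curve with potentially multiplicative reduction at $v$. Then the eigenvalues are $\alpha$ and $\pm\ell^k\alpha$, with $u_i=0$ and $u_i=2$ respectively. The second is the eigenvalue on the toric line $V_v^t\subset V_pA$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\overline A$ be the identity component of the semistable reduction of $A$ at $v$. By \cite{SGA} there is a functorial exact sequence
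\[ 0\to V_p\overline A\to V_pA\to Y\otimes\Q_p\to0, \]
where $Y$ is the character group of the toric part of the reduction of the dual of $A$. Transport of structure identifies $\overline{\sigma A}$ with the $\ell^k$-Frobenius twist of $\overline A$. The map $\sigma\colon V_pA\to V_p(\sigma A)$ is then induced by the Frobenius morphism on the left term and by an isomorphism of character groups on the right. So $\gamma$ acts on the left through $\End(\overline A)\otimes\Q$ and on the right through $\GL(Y\otimes\Q)$. This proves the first claim in a). Applying it to $a\gamma$ for all $a\in L^\times$ gives the second.

For b), write $\gamma^j=z\sigma^j$, where $z\in L^\times$ and $\sigma^j$ fixes an extension of $F$ over which $A$ is semistable. The eigenvalues $\omega_i$ of $\sigma^j$ on $V_\tau$ are algebraic integers dividing $\ell^{kj}$, all of whose conjugates have absolute value $\ell^{kju_i/2}$. Here $u_i=2$ on the toric part of $\overline A$, $u_i=1$ on its abelian part, and $u_i=0$ on $Y$. The cocharacter group of the toric part and the group $Y$ span $L$-vector spaces of equal dimension, so $\sum u_i=n$. Since $\xi_i$ is unchanged by scaling,
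$\xi_i^j=\omega_i^{2n}(\omega_1\cdots\omega_n)^{-2}\ell^{kjn}$. Together with a), this proves b).

In c) the outer terms of the sequence are lines, so both eigenvalues are rational. Their ratio has absolute value $\ell^k$.
\end{proof}

The field $F$ may be highly ramified. The next lemma shows that the isogeny class does not need this ramification.

\begin{lemma}\label{DESCLEMMA}
Let $v$ be a finite place of $\OQ$. The inertia group of $v$ in $\fg_K$ has an open subgroup $I_v$ of bounded index that lifts to $\Gamma$, by a homomorphism $\sigma\mapsto\tilde\sigma$, with the following property. There is an abelian variety $A'$ over the fixed field of $I_v$, semistable at $v$, and a $\OQ$-isogeny $A'\to A$ that carries the action of $\sigma\in I_v$ on $V_pA'$ to that of $\tilde\sigma$ on $V_pA$, for all $p$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\{3,5\}$ not below $v$. Conjugation by $\Gamma$ gives a continuous action of $\fg_K$ on $\End_{L\otimes\Q_\lambda}(V_\lambda A)$, a space of dimension at most $4g^2$. Choose a stable lattice, and let $I_v$ consist of the inertia elements acting trivially on it modulo $\lambda$. By the semistable reduction theorem, the eigenvalues of $\sigma\in I_v$ on this space are roots of unity. They are congruent to $1$ modulo $\lambda$, so they equal $1$.

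Thus a lift $\gamma\in\Gamma$ of $\sigma$ has a single eigenvalue on each $V_\tau$, $\tau\colon L\to\OQ_\lambda$. This eigenvalue is $\tau(z)$, where $z=\operatorname{tr}(\gamma)/n$ lies in $L^\times$ by Lemma \ref{EIGLEMMA}a). So $\tilde\sigma=z^{-1}\gamma$ is the unique lift that is unipotent on $V_\lambda A$. The image of $I_v$ in $\operatorname{PGL}(V_\tau)$ is unipotent, so by Kolchin's theorem the lifts are simultaneously triangularizable. Hence $\sigma\mapsto\tilde\sigma$ is a homomorphism. By uniqueness it agrees with $\sigma\mapsto(\sigma,1)$ on an open subgroup.

The adelic Tate module of $A$ therefore has finitely many translates under the $\tilde\sigma$. Their sum is the Tate module of an abelian variety isogenous to $A$, on which the $\tilde\sigma$ define a Weil descent datum. Let $A'$ be the descended variety. Inertia acts unipotently on $V_\lambda A'$, so $A'$ is semistable \cite{SGA}.
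\end{proof}

\begin{lemma}\label{DETLEMMA}
For every finite extension $F'/F$ and every $\pp\mid p$, the character $\Cor_{F'/\Q}((\det V_\pp)^{-2}\chi^n)$ has bounded order.
\end{lemma}

\begin{proof}
Up to a quadratic character, $\Cor_{F'/\Q}\det V_\pp$ is the determinant of the $\pp$-adic representation of the Weil restriction of $A_{/F'}$ to $\Q$. That determinant is a Hodge--Tate character of $\fg_\Q$, so it has the form $\chi^k\varepsilon$ with $k\in\Z$ and $\varepsilon$ of finite order. Its value at Frobenius for a good prime $\ell$ lies in $L$ and has absolute value $\ell^{n[F':\Q]/2}$. So $2k=n[F':\Q]$, and the values of $\varepsilon$ are roots of unity in $L$.
\end{proof}

\section{Lemmas on representations}

\begin{lemma}\label{LPLEMMA}
Let $G\subset\GL_r(\overline\F_p)$ be finite and irreducible, and let $Z$ be its subgroup of scalars. The order of any character $\varepsilon\colon G/Z\to\overline\F_p^\times$ is bounded in terms of $r$.
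\end{lemma}

\begin{proof}
By Larsen--Pink \cite[Thm.~0.2]{LP}, $G$ has normal subgroups $G_3\subset G_2\subset G_1$ such that $[G:G_1]$ is bounded in terms of $r$, $G_1/G_2$ is a product of nonabelian simple groups, $G_2/G_3$ is abelian of order prime to $p$, and $G_3$ is a $p$-group. Irreducibility forces $G_3=1$.

The group $G$ permutes the eigencharacters of $G_2$ transitively. So it acts on $G_2$ through a transitive permutation group $\Sigma$ of degree at most $r$, and $\prod_{\varsigma\in\Sigma}\varsigma(x)$ is scalar for $x\in G_2$. Hence $\varepsilon^{r!}$ is trivial on $G_2$. As $G_1/G_2$ is perfect, it is trivial on $G_1$.
\end{proof}

\begin{lemma}\label{TRIVLEMMA}
Let $V$ be a finite-dimensional representation of a group $H$ over a field $\kappa$. If every element of the augmentation ideal of $\kappa[H]$ is singular on $V$, then $V$ has a trivial composition factor.
\end{lemma}

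\begin{proof}
Otherwise the Chinese remainder theorem gives an element of $\kappa[H]$ acting as $0$ on the trivial representation and as $1$ on each composition factor of $V$.
\end{proof}

For prime powers we need an approximate form of Clifford's theorem.

\begin{lemma}\label{CLIFFLEMMA}
For each $n$ there is $k\in\Z^+$ with the following property. Let $\OO$ be the ring of integers of a finite extension of $\Q_p$, for any $p$, and let $\mu>0$. Let $H\subset G\subset\GL_n(\OO)$ be groups with $\OO^\times H$ a normal subgroup of $G$. Suppose that $\ord_p\det x\ge\mu$ for all $x$ in the $\OO$-span of $\{h-1:h\in H\}$. Put $\fa=\{x:\ord_px\ge\mu/k\}$.

Then there are a subgroup $G'\supset\OO^\times H$ of index at most $n$ in $G$ and $G'$-stable direct summands $W_1\subsetneq W_2$ of $(\OO/\fa)^n$ such that $H$ acts trivially on $W_2/W_1$.
\end{lemma}

\begin{proof}
Suppose that $(\OO_i,\mu_i,G_i,H_i)$ is a counterexample for $k=i$, for every $i$. Let $\OO,G,H$ be the ultraproducts along a nonprincipal ultrafilter. Let $\fa_k\subset\OO$ be the ultraproduct of the ideals of elements of valuation at least $\mu_i/k$. The union $\mathfrak P$ of the $\fa_k$ is a prime ideal of the valuation ring $\OO$. Let $\kappa$ be the fraction field of $\OO/\mathfrak P$.

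By Lemma \ref{TRIVLEMMA}, some simple $G$-subquotient $Y$ of $\kappa^n$ has a trivial $H$-composition factor. By Clifford's theorem, $Y$ is semisimple over $\OO^\times H$ and $G$ permutes its isotypic components. One of these is $Y^H$. Write $Y^H=W_2/W_1$ with $W_1\subsetneq W_2\subset\kappa^n$. The stabilizer $G'$ of this flag has index at most $n$ in $G$ and contains $H$. Since $\OO/\mathfrak P$ is a valuation ring and $\OO$ is local, a change of basis in $\GL_n(\OO)$ makes $W_1$ and $W_2$ coordinate subspaces.

Let $G'_k\subset G$ be the stabilizer of the corresponding coordinate submodules modulo $\fa_k$. Let $H_k\subset H\cap G'_k$ be the subgroup acting trivially on their quotient. If $g_1,\dots,g_n$ represent all cosets of $G'$, then
\[ G=\bigcup_k(g_1G'_k\cup\dots\cup g_nG'_k),\qquad H=\bigcup_kH_k. \]
These are increasing unions of internal sets, that is, of ultraproducts of subsets. By countable saturation each union equals one of its terms. By \L o\'s's theorem, a single $k$ then works for infinitely many $i$. Any such $i>k$ gives a contradiction.
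\end{proof}

The last lemma combines theorems of Raynaud and Grothendieck with a stabilization argument of Tate \cite[\S4.2]{Tate}; compare \cite{Ray85}.

\begin{lemma}\label{RAYLEMMA}
Let $A'$ be a semistable abelian variety of dimension $g$ over a complete discretely valued field of characteristic $0$, with residue field $\overline\F_p$ and absolute ramification index $e$. Let $X$ be a subquotient of the Galois module $A'[p^\infty]$ that is free over $\Z/p^m$. There are integers $0\le s\le2ge$ and $m'\ge m/((2g+1)(2ge+1))$ such that $(\det X)^e\equiv\chi^s\pmod{p^{m'}}$.
\end{lemma}

\begin{proof}
By \cite{SGA}, each $A'[p^k]$ is an extension of a trivial module by the generic fiber of a finite flat group scheme. Taking schematic closures, we find $Y\subset X$ such that $X/Y$ is a trivial module and $Y$ has a finite flat model $\mathcal Y$. Let $\mathcal Y_i$ be the closure of $Y[p^i]$ in $\mathcal Y$, and put $\mathcal Z_i=\mathcal Y_i/\mathcal Y_{i-1}$ for $1\le i\le m$.

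Multiplication by $p$ gives maps $\mathcal Z_{i+1}\to\mathcal Z_i$ that are injective on generic fibers. So the orders of the $\mathcal Z_i$ are nonincreasing, and they divide $p^{2g}$. The valuation of the different of $\mathcal Z_i$ is an integer in $[0,2ge]$. When $\mathcal Z_{i+1}$ and $\mathcal Z_i$ have equal order, comparing discriminants shows that this integer does not increase, and that it stays the same only if the map is an isomorphism. Hence there are $i$ and $m'$, with $m'$ as large as claimed, such that the maps $\mathcal Z_{i+m'}\to\dots\to\mathcal Z_{i+1}$ are all isomorphisms.

Suppose $m'\ge2$. Then $\mathcal B=\mathcal Y_{i+m'}/\mathcal Y_i$ is a truncated Barsotti--Tate group of level $m'$. It is therefore the $p^{m'}$-torsion of a $p$-divisible group \cite[Thm.~4.4]{Ill}. The determinant of that group is $\chi^{s_0}$, where $s_0\le2g$ is its dimension \cite[Thm.~4.2.1]{Ray74}. The generic fiber of $\mathcal B$ is a free submodule of $X[p^{i+m'}]/X[p^i]\cong X/p^{m'}X$, and Galois acts trivially on the quotient. So we may take $s=es_0$.

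Suppose $m'=1$. By \cite[Cor.~3.4.4]{Ray74}, Galois acts on each composition factor of $X$ by a product of fundamental characters with exponents in $[0,e]$. So $\det(X/pX)$ is the $s$th power of the fundamental character of level one, with $0\le s\le2ge$. The $e$th power of that character is $\chi$ modulo $p$.
\end{proof}

\section{The proof of Theorem \ref{DIVTHM}}

\subsection{Blocks}
Fix a prime $p\ne q$ and a prime $\pp\mid p$ of $L$, and let $\OO$ be the ring of integers of $L_\pp$. Let $\Gamma_\pp$ be the group of $\gamma\in\Gamma$ with $\det(\gamma|V_\pp)\in\OO^\times$. It contains $\fg_F$, and its image in $\fg_K$ is $\fg_{K_1}$, where $K_1\subset F$ and $[K_1:K]\le n$. Its image in $\GL(V_\pp)$ lies in finitely many cosets of the compact group generated by $\OO^\times$ and $\fg_F$. So $\Gamma_\pp$ stabilizes an $\OO$-lattice $\Lambda\subset V_\pp$.

Let $K'\supset K_1$ be a field of bounded degree, and let $\Gamma'$ be the preimage of $\fg_{K'}$ in $\Gamma_\pp$. A \textbf{block of precision $m$} over $K'$ is a quotient $W=W_2/W_1$ of $\Gamma'$-stable direct summands $W_1\subsetneq W_2$ of $\Lambda/\fa\Lambda$. Here either $\fa=p^m\OO$, or $\fa=\pp$ and $m=1$. In both cases the norm from $L_\pp$ induces $\Nm\colon(\OO/\fa)^\times\to(\Z/p^m)^\times$. With $r$ the rank of $W$, put
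\[ \psi_W(\gamma)=\Nm\big(\det(\gamma|W)^{2n}\det(\gamma|V_\pp)^{-2r}\chi(\gamma)^{nr}\big). \]
This is trivial on $\Gamma'\cap L^\times$, so it is a character of $\fg_{K'}$. Put $\theta_W=\Cor_{K'/\Q}\psi_W$.

Write $x\approx y$ if $\ord_p(x-y)\ge m/C$. For $\gamma\in\Gamma'$, the element $\det(\gamma|W)$ is a root modulo $\fa$ of the characteristic polynomial of $\gamma$ on $\bigwedge^r\Lambda$. So for each $\tau\colon L_\pp\to\OQ_p$ there is an $r$-element set $J_\tau$ such that
\begin{equation}\label{EIGEQ}
\tau(\det(\gamma|W))\approx\prod_{i\in J_\tau}\alpha_{\tau,i},
\end{equation}
where the $\alpha_{\tau,i}$ are the eigenvalues of $\gamma$ on $V_\tau$.

\begin{prop}\label{INERTPROP}
Let $W$ be a block of precision $m$. There are bounded integers $b\ge1$ and $s$, and an integer $m'\ge m/C$, such that modulo $p^{m'}$ the character $\psi_W^b$ is unramified at all finite places not above $p$, and $\theta_W^b=\chi^s$.
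\end{prop}

\begin{proof}
Let $v$ be a finite place of $\OQ$ and put $I=I_v\cap\fg_{K'}$, with $I_v$ as in Lemma \ref{DESCLEMMA}. The lifts $\tilde\sigma$ of elements of $I$ act through a compact group, so they lie in $\Gamma'$. If $v\nmid p$ they are unipotent on $V_\pp$, and \eqref{EIGEQ} gives $\psi_W\approx1$ on $I$.

If $v\mid p$, the completion of the fixed field of $I$ has bounded absolute ramification index $e$. As $I$-modules, $W$ and $\Lambda/p^m\Lambda$ are subquotients of $A'[p^\infty]$. The characters $\Nm\det W$ and $\Nm\det V_\pp$ are bounded powers of their determinants over $\Z/p^m$. Lemma \ref{RAYLEMMA} shows that $\psi_W^e\approx\chi^{s'}$ on $I$, with $s'$ bounded.

The index of $I$ in the inertia group is bounded. So there are a bounded $b$ and an $m'\ge m/C$ such that, modulo $p^{m'}$, the character $\psi_W^b$ is unramified away from $p$ and equals a bounded power $\chi^{s_v}$ on inertia at each place $v\mid p$ of $K'$. Put $s=\sum_{v\mid p}s_v[K'_v:\Q_p]$. By class field theory, $\theta_W^b\chi^{-s}$ modulo $p^{m'}$ is unramified at every prime of $\Q$. Hence it is trivial.
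\end{proof}

For each block we fix such $b,s,m'$, and we call $s$ its \textbf{exponent}.

\subsection{Blocks from torsion points}

\begin{prop}\label{BLOCKPROP}
Suppose that $A(F)$ has a point of order $p^N$, with $N\ge1$. Put $d=[F:\Q]$ and $a=\ord_pd$. For a suitable $\pp\mid p$ the following hold.
\begin{itemize}
\item[a)] There is a block $W$ of precision $1$ such that $\theta_W^d$ has bounded order.
\item[b)] Either $N$ is bounded, or there is a block $W$ of precision $m\ge N/C$ such that the order $\nu$ of $\theta_W$ satisfies $\ord_p\nu\le2a+C$.
\end{itemize}
\end{prop}

\begin{proof}
Step 0: Let $x$ range over the $\overline\Z_p$-span of the endomorphisms $\sigma-1$ of $T_pA\otimes\overline\Z_p$, for $\sigma\in\fg_F$. This span is finitely generated. Each $x$ kills a primitive vector modulo $p^N$, so $\prod_\tau\det(x|V_\tau)$ has valuation at least $N$. The least valuation of a polynomial on $\overline\Z_p^{\,k}$ is the least valuation of its coefficients, and by Gauss's lemma this is additive on products. So there is a single $\tau$ with
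\begin{equation}\label{SINGEQ}
\ord_p\det(x|V_\tau)\ge N/2g\quad\text{for all }x.
\end{equation}
Let $\pp$ be the prime determined by $\tau$. For any block $W$ and any number field $F'\supset FK'$, we have $\theta_W^{[F':K']}=\Cor_{F'/\Q}(\psi_W|_{\fg_{F'}})$. So Lemma \ref{DETLEMMA} gives
\begin{equation}\label{COREQ}
\theta_W^{[F':K']}=\varepsilon\cdot\Nm\big(\Cor_{F'/\Q}\det W\big)^{2n},\quad\text{with $\varepsilon$ of bounded order.}
\end{equation}

Step 1: We prove a), with $K'=K_1$ and $F'=F$. By \eqref{SINGEQ} and Lemma \ref{TRIVLEMMA}, some irreducible $\Gamma_\pp$-subquotient $W$ of $\Lambda/\pp\Lambda$ has a trivial $\fg_F$-composition factor. Over $\overline\F_p$ it is a sum of conjugate irreducible representations $W_j$, each with such a factor. Let $\pi$ be the projective representation of $\fg_{K'}$ on $W_j$.

An element of $\fg_F$ that acts as a scalar on $W_j$ acts trivially. So $\det W_j|_{\fg_F}$ extends to a character $\eta$ of $\fg_{F_1}=\fg_F\cdot\ker\pi$ that is trivial on $\ker\pi$. Then
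\[ \Cor_{F/K'}\det W_j=(\Cor_{F_1/K'}\eta)^{[F:F_1]} \]
is also trivial on $\ker\pi$. By Lemma \ref{LPLEMMA} it has bounded order. Now apply \eqref{COREQ}.

Step 2: We prove b). Let $G\subset\GL(\Lambda)$ be generated by $\OO^\times$ and the image of $\Gamma_\pp$, and let $H_F$ be the image of $\fg_F$. The cardinality of $G/\OO^\times H_F$ divides $d$. The kernel of the action of $G$ on this set is $\OO^\times H$, where $H$ is its intersection with $H_F$.

The elements of $G$ congruent to $1$ modulo $\pp$ form a normal pro-$p$ subgroup $U$. The orbits of $U$ on $G/\OO^\times H_F$ all have the same size, which therefore divides $p^a$. So $u^{p^a}\in\OO^\times H$ for all $u\in U$. The exponent of $\GL_n(\OO/\pp)$ has $p$-part at most $p^n$. Hence the exponent $\nu_0$ of $G/\OO^\times H$ satisfies $\ord_p\nu_0\le a+n$.

By \eqref{SINGEQ}, Lemma \ref{CLIFFLEMMA} applies with $\mu=N/2g$. The resulting $G'$ contains $\OO^\times H$, so it corresponds to an extension $K'/K_1$ of degree at most $n$. Unless $N$ is bounded, we obtain a block $W$ over $K'$ of precision $m\ge N/C$ on which $H$ acts trivially. Put $F'=FK'$. For $\sigma\in\fg_{F'}$ the image of $\sigma^{\nu_0}$ lies in $H$, so $(\det W)^{\nu_0}$ is trivial on $\fg_{F'}$. Since $\ord_p[F':K']\le a+C$, the claim follows from \eqref{COREQ}.
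\end{proof}

\subsection{Blocks of exponent zero}
The hypothesis on reduction at $q$ is used only here.

\begin{prop}\label{ZEROPROP}
If a block of precision $m$ has exponent $0$, then $p^m$ is bounded.
\end{prop}

\begin{proof}
Step 1: For each place $v\mid q$ of $K'$, choose a place of $\OQ$ above it and an element $\gamma_v\in\Gamma'$ lying over an arithmetic Frobenius element there. Let $e_v$ be the ramification index of $v$ over $\Q$. Evaluate $\theta_W^b$ at Frobenius at $q$. By class field theory and \eqref{EIGEQ},
\[ 1\approx\prod_{v\mid q}\psi_W(\gamma_v)^{be_v}\approx\Xi,\qquad\text{where}\quad\Xi=\prod_{v\mid q}\ \prod_{\tau\colon L_\pp\to\OQ_p}\ \prod_{i\in J_{v,\tau}}\xi_{v,\tau,i}^{\,be_v} \]
and the $\xi_{v,\tau,i}$ are the numbers of Lemma \ref{EIGLEMMA}b) for $\gamma_v$. By that lemma, $q^C(\Xi-1)$ is an algebraic integer of bounded degree with bounded conjugates. If it is nonzero, its norm is a bounded nonzero integer of $p$-adic valuation at least $m/C$, and $p^m$ is bounded.

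We may therefore suppose that $\Xi=1$ for all choices. Taking absolute values, every eigenvalue selected by a set $J_{v,\tau}$ has $u_i=0$. This is impossible if $A$ has potentially good reduction at a place above $q$. So it remains to treat an elliptic curve $A=E$ with potentially multiplicative reduction at every place above the odd prime $q$. Then $L=\Q$, and $r=1$ by Lemma \ref{EIGLEMMA}c).

\medskip\noindent
Step 2: We construct a cyclic subgroup that is toric at all places above $q$. Replacing $\Lambda$ by the preimage of $W_2$, we may regard $W\cong\Z/p^m$ as a quotient of $\Lambda$. Let $v\mid q$ be any place of $\OQ$, and let $\gamma\in\Gamma'$ lie over a Frobenius element at $v$. By Step 1 and Lemma \ref{EIGLEMMA}c), $\gamma$ acts on $W$ by a scalar $\approx\alpha$ and on $V_v^t$ by $\pm q^k\alpha$. Here $\alpha\in\Z_p^\times$, and $k\ge1$ is bounded.

We may assume that $p^m$ exceeds any given bounded quantity. The difference of the two scalars then has valuation $\ord_p(\pm q^k-1)$, and it kills the image of $\Lambda\cap V_v^t$ in $W$. So there is a power $M\ge p^m/C$ of $p$, dividing $p^m$, such that $\Lambda\cap V_v^t$ maps to $0$ in $W/MW$ for all $v\mid q$. The kernel $\mathcal C$ of $\Lambda/M\Lambda\to W/MW$ is cyclic of order $M$ and $\Gamma'$-stable. For every $v\mid q$ it equals the image of $\Lambda\cap V_v^t$. It suffices to bound $M$.

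\medskip\noindent
Step 3: We construct a divisor on $X_0(M)$. For each prime $\ell$, the group $\fg_{K'}$ acts on the tree of homothety classes of lattices in $V_\ell E$. The class of $T_\ell E$ has a finite orbit, and it is fixed for almost all $\ell$. So there is always a fixed vertex or a stable edge. Choose the vertex $\Lambda$ at $p$, the vertex $T_\ell E$ at almost all $\ell$, and a fixed vertex or stable edge at the remaining primes. Let $D$ be the product of the primes at which an edge was chosen. We have no bound on $D$ and need none.

A selection $x$ of one endpoint of each chosen edge determines an elliptic curve $E_x$ over $\OQ$ with a subgroup $\mathcal C_x\cong\mathcal C$. For $\sigma\in\fg_{K'}$ we have $\sigma(E_x,\mathcal C_x)\cong(E_{\sigma x},\mathcal C_{\sigma x})$. So $Z=\sum_x(E_x,\mathcal C_x)$ is a $K'$-rational divisor on $X_0(M)$. Put $h=[K':\Q]$, and let $Z_1,\dots,Z_h$ be the images of $Z$ under the embeddings $K'\to\OQ_q$.

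By Step 2, each point of $Z_j$ has the form $(\OQ_q^\times/t^\Z,\mu_M)$ with $0<|t|<1$. It thus lies in the residue disc of $\infty$, on which $t$ is a coordinate. Let $t_j$ be a parameter of least valuation occurring in $Z_j$. An $\ell$-isogeny from the curve with parameter $t_j$ leads to a parameter of smaller valuation unless its kernel is $\mu_\ell$. So each edge at that point corresponds to the quotient by $\mu_\ell$, and the parameters in $Z_j$ are exactly the $t_j^k$ with $k\mid D$.

The Galois group of $\Q_q$ permutes the $Z_j$, hence the $t_j$. Therefore
\[ \prod_{j=1}^h(1-t_jX)=1+\sum_{i\ge1}c_iX^i,\qquad c_i\in q\Z_q,\quad c_h\ne0. \]
Let $\rho=\min_i\ord_qc_i\ge1$. Taking logarithms and using that $q$ is odd, we get
\begin{equation}\label{NEWTONEQ}
\frac1i\sum_jt_j^i\equiv-c_i\pmod{q^{\rho+1}}\qquad(i\ge1).
\end{equation}
Put $b_i=q^{-\rho}\sum_{k\mid D}kc_{ki}\in\Z_q$. Then $b_i=0$ for $i>h$, and $b_i$ is a unit for the largest $i$ with $\ord_qc_i=\rho$.

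\medskip\noindent
Step 4: Let $\TT$ be the Hecke algebra of level $M$, let $\mathcal I$ be the annihilator of the winding element, and put $J_e=J_0(M)/\mathcal IJ_0(M)$. We use two results of Parent \cite[\S1]{Par}, valid for prime powers $M$ and odd primes $q\nmid M$. First, $J_e(\Q)$ is finite. Second, if $M\ge129(3h)^6$, then $T_1,\dots,T_h$ are linearly independent in $(\TT/\mathcal I)\otimes\F_q$.

Suppose that $M\ge129(3h)^6$. The group $\TT/\mathcal I$ is torsion-free, and its dual is the group of weight two cusp forms with integer coefficients killed by $\mathcal I$. So there is such a form $f=\sum a_it^i$ with
\[ \sum_{i\le h}a_ib_i\not\equiv0\pmod q. \]
The differential $f\,dt/t$ is pulled back from $J_e$. The divisor $\sum_jZ_j-h(\deg Z)\infty$ is defined over $\Q$, so its image in $J_e$ is torsion. Hence the $q$-adic abelian integral of $f\,dt/t$ over this divisor vanishes. On the residue disc of $\infty$ the integral is computed term by term. By \eqref{NEWTONEQ},
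\[ 0=\sum_j\sum_{k\mid D}\sum_{i\ge1}\frac{a_i}{i}\,t_j^{ki}\equiv-\sum_{i\ge1}a_i\sum_{k\mid D}kc_{ki}=-q^\rho\sum_{i\le h}a_ib_i\pmod{q^{\rho+1}}. \]
This is a contradiction. So $M<129(3h)^6$, which is bounded.
\end{proof}

\subsection{Completion of the proof}
Suppose that $A(F)$ has a point of order $p^N$, where $p\ne q$ and $N\ge1$, and put $d=[F:\Q]$.

Take the block of Proposition \ref{BLOCKPROP}a), and let $s$ be its exponent. If $s=0$, then $p$ is bounded by Proposition \ref{ZEROPROP}. If $s\ne0$, then Proposition \ref{INERTPROP} shows that $\chi^{sd}$ has bounded order modulo $p$. The character $\chi$ of $\fg_\Q$ is surjective. So in either case $p-1\mid cd$, for an integer $c$ depending only on $g,d_0,q$.

Unless $N$ is bounded, take next the block of Proposition \ref{BLOCKPROP}b), and let $s$ now be its exponent. If $s=0$, then $m$ and hence $N$ are bounded, by Proposition \ref{ZEROPROP}. If $s\ne0$, then $\chi^{s\nu}\equiv1\pmod{p^{m'}}$, so
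\[ m'\le2+\ord_p(s\nu)\le2\ord_pd+C. \]
Since $m'\ge N/C$, in all cases $N\le C(1+\ord_pd)$.

Thus $p^N\mid w(cd)^C$. The order of $A(F)[\tors]$ divides the $2g$th power of its exponent, so Theorem \ref{DIVTHM} follows on replacing $c$ by a suitable multiple. \qed

\end{document}
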